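\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{\mathcal{F}_{\rm fin}(W,H)}
\def\N{\mathcal{N}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Fock space associated to an arbitrary Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(W,S)$ be a Coxeter system and let $T_s$, $s\in S$, be self-adjoint contractions satisfying its braid relations. We prove that the quasi-multiplicative map $w\mapsto T_w$ is completely positive, that is,
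$$
\sum_{u,v\in W}\langle f(u),T_{u^{-1}v}f(v)\rangle\geq0
$$
for every finitely supported $f$. Bo\.zejko and Speicher proved this in 1994 for amenable Coxeter groups and left the general case open. The proof compresses the symmetrization operator to finite convex subsets of $W$ and factorizes it over cosets of finite parabolic subgroups. We also describe the null vectors, find the optimal lower bound for strict contractions, and prove the same positivity for real hyperplane arrangements. In finite rank, strict contractions which are not self-adjoint still give completely bounded multipliers.
\end{abstract}

\section{Introduction}
This paper settles the positivity problem for inner products deformed by a Coxeter group. The basic example is the $q$-Fock space \cite{BS91}, whose inner product is defined by the symmetrization operator
$$
\sum_{\sigma\in S(n)}q^{\ell(\sigma)}\sigma,\qquad -1\leq q\leq1,
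$$
where $\ell$ counts inversions. More generally, let $(W,S)$ be a Coxeter system and let $T_s$, $s\in S$, be self-adjoint contractions on a Hilbert space $H$ such that
\begin{equation}\label{braid}
\underbrace{T_sT_tT_s\cdots}_{m_{st}}=\underbrace{T_tT_sT_t\cdots}_{m_{st}}
\qquad\text{whenever $st$ has finite order $m_{st}$}.
\end{equation}
Then $T_w=T_{s_1}\cdots T_{s_k}$ does not depend on the reduced expression $w=s_1\cdots s_k$. The map $w\mapsto T_w$ is called \emph{quasi-multiplicative}. It is \emph{completely positive} if
\begin{equation}\label{form}
\langle f,h\rangle_T:=\sum_{u,v\in W}\langle f(u),T_{u^{-1}v}h(v)\rangle
\end{equation}
is a positive semidefinite form on finitely supported functions $W\to H$.

Bo\.zejko and Speicher \cite{BS94} proved complete positivity when $W$ is finite and, more generally, when $W$ is amenable. Their theorem underlies the Fock representations of braided Wick algebras \cite{JSW95,JPS01}, the Fock space of type B \cite{BEH15} and the twisted Araki--Woods algebras \cite{CL23}. They left open whether it holds for every Coxeter group.

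Two further cases are known. For scalars, positivity of $q^{\ell(w)}$ is due to Bo\.zejko, Januszkiewicz and Spatzier \cite{BJS88}, and several parameters are treated in \cite{BSz03}. These proofs rest on the fact that $q^{\ell(u^{-1}v)}$ is a product of commuting factors, one for each wall between $u$ and $v$. For free products of copies of $\Z_2$ the result follows from Bo\.zejko \cite{Bo89} or Boca \cite{Bo91}, and for right-angled groups from Atkinson's theorem on graph products \cite{At19}. In those groups the only braid relations are commutations. To our knowledge the problem has remained open even for the $(2,3,7)$ triangle group.

The difficulty is that the argument of \cite{BS94} sums over all of $W$. If $W$ has exponential growth and $q$ is close to $1$, then $q^{\ell(w)}$ is not square-summable, and the symmetrization operator does not exist.

Our main result, Theorem \ref{main}, is that \eqref{form} is positive semidefinite for \emph{every} Coxeter system. We start from the device on which Bo\.zejko, Ejsmont and Hasebe built the Fock space of type B \cite[Section 2.2]{BEH15}. They split the symmetrization operator along minimal coset representatives as
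\begin{equation}\label{typeB}
P^{(n)}_{\alpha,q}=(P^{(n-1)}_{\alpha,q}\otimes I)R^{(n)}_{\alpha,q}.
\end{equation}
We replace the group by a finite convex subset $C\subset W$ and consider the matrix $P_C=(T_{u^{-1}v})_{u,v\in C}$. A factorization like \eqref{typeB} survives for every coset $R\subset C$ of a finite parabolic subgroup. Taken together, these factorizations invert $P_C$ when the contractions are strict. If $C$ is not itself such a coset, then
\begin{equation}\label{introinverse}
P_C^{-1}=\sum_{R\subset C}(-1)^{\dim R}\,\iota_RP_R^{-1}\Delta_R\,\iota_R^\ast,
\end{equation}
where $\iota_R$ is extension by zero and $\Delta_R$ comes from the longest element. Positivity then follows by deforming $T$ to $0$.

The alternating sum behind \eqref{introinverse} goes back to the formulas of Solomon and Steinberg for Poincar\'e series \cite{So66,St68}. Its use with operators, and the deformation to $0$, are from \cite{BS94}. For scalar weights, $P_C$ is a Varchenko matrix \cite{Va93}; see \cite{AM17} for convex sets of chambers and for the related Witt identities. What we add is that the operator identity holds exactly on each finite convex set, so that no infinite sum is needed.

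Section 2 contains the definitions, the factorization and the inversion formula. The main theorem is proved in Section 3.1, together with the optimal lower bound and an application to Hecke algebras. Section 3.2 describes the null vectors, extending a theorem of J{\o}rgensen, Proskurin and Samo\u{\i}lenko \cite{JPS01} for symmetric groups. Section 3.3 treats hyperplane arrangements, and Section 3.4 drops self-adjointness.

\section{Fock space and symmetrization operators of a Coxeter system}
\subsection{Definitions}
Let $(W,S)$ be a Coxeter system with identity $e$ and length function $\ell$. The set $S$ may be infinite. Put
$$
d(u,v)=\ell(u^{-1}v),\qquad D(x)=\{s\in S\mid\ell(xs)<\ell(x)\},
$$
and let $W_J$ be the subgroup generated by $J\subset S$. We use the following standard facts \cite{BB05,Hum90}.
\begin{enumerate}[\rm(C1)]
\item Every $x\in W$ is uniquely a product $x=x^Jx_J$ with $x_J\in W_J$ and $\ell(x^Jy)=\ell(x^J)+\ell(y)$ for all $y\in W_J$. Reduced expressions of elements of $W_J$ use only letters from $J$.
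\item An element $y\in W_J$ with $D(y)=J$ exists if and only if $W_J$ is finite. It is then the longest element $w_J$. We have $w_J^2=e$, $w_JJw_J=J$ and $\ell(y)+\ell(y^{-1}w_J)=\ell(w_J)$ for $y\in W_J$.
\item Let $N(x)$ be the set of reflections $t$ with $\ell(tx)<\ell(x)$. Then $d(u,v)=|N(u)\triangle N(v)|$. In particular $N(x)$ has $\ell(x)$ elements and determines $x$.
\end{enumerate}
We say that $v$ lies \emph{between} $u$ and $u'$ if $d(u,v)+d(v,u')=d(u,u')$. A set is \emph{convex} if it contains every element between two of its elements.

\begin{lemma}\label{hull}
Every finite set $F\subset W$ is contained in a finite convex set.
\end{lemma}
\begin{proof}
Let $C$ be the set of $v$ with $N(v)\subset\bigcup_{u\in F}N(u)$. It contains $F$ and is finite by (C3). If $v$ lies between $u$ and $u'$, then (C3) gives $N(v)\subset N(u)\cup N(u')$. Hence $C$ is convex.
\end{proof}

A \emph{cell} is a coset $R=cW_J$ with $W_J$ finite. Its \emph{type} is $J$, and we put $\dim R=|J|$. Cells are convex by (C1). The element of $R$ \emph{opposite} to $v\in R$ is $\bar v=vw_J$. For $u\in W$ the element $g_R(u)=u(u^{-1}c)^J$ belongs to $R$, and (C1) gives
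\begin{equation}\label{gate}
d(u,v)=d(u,g_R(u))+d(g_R(u),v),\qquad v\in R.
\end{equation}
Thus $g_R(u)$ is the unique element of $R$ nearest to $u$. It is called the \emph{gate} of $u$ in $R$.

Let $H$ be a Hilbert space, with inner product linear in the second variable. Let $T=(T_s)_{s\in S}$ be bounded operators on $H$ satisfying \eqref{braid}. By Matsumoto's theorem $T_w$ is well defined, with $T_e=I$, and
\begin{equation}\label{mult}
T_{u^{-1}u'}=T_{u^{-1}v}T_{v^{-1}u'}\qquad\text{if $v$ lies between $u$ and $u'$}.
\end{equation}
We call $T$ a \emph{braided family} if every $T_s$ is a self-adjoint contraction. In that case $T_w^\ast=T_{w^{-1}}$. We write $\|T\|=\sup_s\|T_s\|$.

\begin{definition}
Let $\F$ be the space of finitely supported functions $W\to H$, and let $\langle\cdot,\cdot\rangle_0$ be the inner product of $\ell^2(W;H)$. The space $\F$ with the form \eqref{form} is the \emph{algebraic Fock space of $(W,S,T)$}. For a finite set $C\subset W$, the \emph{symmetrization operator of $C$} acts on $\ell^2(C;H)$ by
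$$
(P_Cf)(u)=\sum_{v\in C}T_{u^{-1}v}f(v),\qquad u\in C.
$$
\end{definition}
If $f,h$ are supported in $C$, then $\langle f,h\rangle_T=\langle f,P_Ch\rangle_0$. For a braided family $P_C$ is self-adjoint. We write $\delta_u\xi$ for the function equal to $\xi$ at $u$ and to $0$ elsewhere.

\begin{remark}
If $W$ is finite, then $P_W$ acts on constant functions as $\sum_wT_w$. For the hyperoctahedral group acting on a tensor power, with $T_{\pi_0}=\alpha\pi_0$ and $T_{\pi_i}=q\pi_i$ for $i\geq1$, this is the operator $P^{(n)}_{\alpha,q}$ of \cite{BEH15}.
\end{remark}

\subsection{Properties of the symmetrization operators}
In this subsection $T$ is a braided family and $C$ is a nonempty finite convex set. For a cell $R\subset C$ of type $J$, let $\iota_R\colon\ell^2(R;H)\to\ell^2(C;H)$ be extension by zero, so that $\iota_R^\ast$ is restriction. Define $G_{C,R}\colon\ell^2(R;H)\to\ell^2(C;H)$ and $\Delta_R\colon\ell^2(R;H)\to\ell^2(R;H)$ by
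\begin{align}
(G_{C,R}h)(u)&=T_{u^{-1}g_R(u)}\,h(g_R(u)),&&u\in C,\\
(\Delta_Rh)(v)&=T_{w_J}h(\bar v),&&v\in R.
\end{align}
Note that $G_{R,R}=I$. The operator $G_{C,R}$ collects the minimal coset representatives, as $R^{(n)}_{\alpha,q}$ does in \eqref{typeB}.

\begin{proposition}\label{factorization}
For every cell $R\subset C$ we have $P_C\iota_R=G_{C,R}P_R$.
\end{proposition}
\begin{proof}
Let $u\in C$ and $g=g_R(u)$. By \eqref{gate} and \eqref{mult},
$$
\sum_{v\in R}T_{u^{-1}v}h(v)=T_{u^{-1}g}\sum_{v\in R}T_{g^{-1}v}h(v)=T_{u^{-1}g}(P_Rh)(g).\qedhere
$$
\end{proof}

The next identity is the place where convexity is used.

\begin{proposition}\label{identity}
On $\ell^2(C;H)$ we have
\begin{equation}\label{alternating}
\sum_{R\subset C}(-1)^{\dim R}\,G_{C,R}\,\Delta_R\,\iota_R^\ast=I,
\end{equation}
where the sum runs over all cells contained in $C$.
\end{proposition}
\begin{proof}
Let $u\in C$, let $R$ have type $J$ and put $g=g_R(u)$. By \eqref{gate} and \eqref{mult},
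$$
(G_{C,R}\Delta_R\iota_R^\ast f)(u)=T_{u^{-1}g}T_{w_J}f(\bar g)=T_{u^{-1}\bar g}f(\bar g).
$$
The $(u,c)$ entry of the left side of \eqref{alternating} is therefore $n(u,c)\,T_{u^{-1}c}$, where
\begin{equation}\label{count}
n(u,c)=\sum_{R\subset C,\ \overline{g_R(u)}=c}(-1)^{\dim R}.
\end{equation}
We have to show that $n(u,c)=\delta_{u,c}$ for $u,c\in C$.

Put $x=u^{-1}c$. A cell containing $c$ has the form $R=cW_J$, and the condition $\overline{g_R(u)}=c$ says that $x_J=w_J$. By (C1) we have $D(x)\cap J=D(x_J)$. Hence, by (C2), the subsets $J$ for which $W_J$ is finite and $x_J=w_J$ are exactly the subsets of the finite set $D(x)$.

For each such $J$ the whole cell $R=cW_J$ lies between $u$ and $c$. Indeed, let $g=g_R(u)$, so that $c=gw_J$, and let $v=gy$ with $y\in W_J$. Then
$$
d(u,v)+d(v,c)=d(u,g)+\ell(y)+\ell(y^{-1}w_J)=d(u,g)+\ell(w_J)=d(u,c).
$$
Since $C$ is convex, $R\subset C$. So the restriction $R\subset C$ removes no term from \eqref{count}, and
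$$
n(u,c)=\sum_{J\subset D(x)}(-1)^{|J|}.
$$
This is $1$ if $x=e$ and $0$ otherwise, since $D(x)$ is empty only for $x=e$.
\end{proof}

\begin{theorem}\label{inverse}
Suppose that $\|T\|<1$. Then $P_C$ is invertible for every nonempty finite convex set $C$. If $|C|\geq2$ and
$$
Q_C=\sum_{R\subsetneq C}(-1)^{\dim R}\,\iota_RP_R^{-1}\Delta_R\,\iota_R^\ast,
$$
then
\begin{equation}\label{inverseformula}
P_C^{-1}=
\begin{cases}
Q_C&\text{if $C$ is not a cell},\\
Q_C\bigl(I-(-1)^{\dim C}\Delta_C\bigr)^{-1}&\text{if $C$ is a cell}.
\end{cases}
\end{equation}
\end{theorem}
\begin{proof}
We use induction on $|C|$. If $|C|=1$, then $P_C=I$. Let $|C|\geq2$. Every cell $R\subsetneq C$ is a smaller convex set, so $P_R$ is invertible and $Q_C$ is defined. Proposition \ref{factorization} gives $P_C\iota_RP_R^{-1}=G_{C,R}$, whence
$$
P_CQ_C=\sum_{R\subsetneq C}(-1)^{\dim R}G_{C,R}\Delta_R\iota_R^\ast.
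$$
By Proposition \ref{identity} this equals $I$ if $C$ is not a cell, and $I-(-1)^{\dim C}\Delta_C$ if $C$ is a cell. In the second case $C$ has type $J\neq\emptyset$, and $\|\Delta_C\|\leq\|T\|^{\ell(w_J)}<1$. In both cases the right side of \eqref{inverseformula} is a right inverse of $P_C$. A self-adjoint operator with a right inverse is invertible.
\end{proof}

\section{Quasi-multiplicative maps}
\subsection{Complete positivity and unitary dilation}

\begin{theorem}\label{main}
Let $(W,S)$ be an arbitrary Coxeter system, and let $T_s$, $s\in S$, be bounded operators on $H$ satisfying \eqref{braid}. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item Every $T_s$ is a self-adjoint contraction.
\item $\langle f,f\rangle_T\geq0$ for all $f\in\F$.
\item There is a unitary representation $\pi$ of $W$ on a Hilbert space containing $H$ such that $T_w$ is the compression of $\pi(w)$ to $H$ for every $w\in W$.
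\item The map $w\mapsto T_w$ extends to a unital completely positive map on the full group $C^\ast$-algebra $C^\ast(W)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). By Lemma \ref{hull} it suffices to show that $P_C\geq0$ for every finite convex set $C$. For $0\leq t\leq1$ the operators $tT_s$ form a braided family, with symmetrization operator
$$
P_C(t)=\bigl(t^{d(u,v)}T_{u^{-1}v}\bigr)_{u,v\in C}.
$$
This is a norm-continuous path of self-adjoint operators, so the minimum $m(t)$ of the spectrum of $P_C(t)$ is continuous. We have $m(0)=1$, and $m(t)\neq0$ for $t<1$ by Theorem \ref{inverse}. Hence $m(t)>0$ for $t<1$, and $m(1)\geq0$.

(2)$\Rightarrow$(3). Divide $\F$ by the null vectors and complete. Left translations preserve \eqref{form}, so they define a unitary representation $\pi$. The map $\xi\mapsto\delta_e\xi$ is isometric, and $\langle\delta_e\xi,\pi(w)\delta_e\eta\rangle_T=\langle\xi,T_w\eta\rangle$.

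(3)$\Rightarrow$(4). A compression of a $\ast$-representation is completely positive.

(4)$\Rightarrow$(1). Each $s\in S$ is a self-adjoint unitary in $C^\ast(W)$.
\end{proof}

Although the symmetrization operator of an infinite group may diverge, its inverse is a finite sum. Let $S$ be finite and $\|T\|<1$. On $\ell^2(W;H)$ define
\begin{equation}\label{hat}
(\hat T_wf)(u)=T_wf(uw).
\end{equation}
If $W_J$ is finite, then $P_J=\sum_{w\in W_J}\hat T_w$ is the direct sum of the operators $P_R$ over the cells of type $J$. These are unitarily equivalent by left translation, so $P_J$ is invertible. The bounded operator
$$
Q=\sum_{J\subset S,\ W_J\text{ finite}}(-1)^{|J|}P_J^{-1}\hat T_{w_J}
$$
maps $\F$ into itself.

\begin{theorem}\label{bound}
Suppose that $S$ is finite, $W$ is infinite and $T$ is a braided family with $r=\|T\|<1$. Then $Q\geq0$ and
\begin{equation}\label{lower}
\langle f,f\rangle_T\geq\|Q\|^{-1}\langle f,f\rangle_0,\qquad f\in\F.
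\end{equation}
The constant is optimal. Moreover $\|Q\|\leq\sum_Jr^{\ell(w_J)}b_J$, where $J$ runs over the subsets with $W_J$ finite, $b_\emptyset=1$ and
$$
b_J=\frac{1}{1-r^{\ell(w_J)}}\sum_{J'\subsetneq J}r^{\ell(w_{J'})}b_{J'},\qquad J\neq\emptyset.
$$
\end{theorem}
\begin{proof}
Let $f,h\in\F$. Choose a finite convex set $C$ with more elements than any cell, containing the support of $f$ and all cells that meet the support of $h$. Then $Qh=Q_Ch=P_C^{-1}h$, so
$$
\langle f,Qh\rangle_T=\langle f,h\rangle_0.
$$
Taking $f=Qh$ gives $\langle Qh,h\rangle_0=\langle Qh,Qh\rangle_T\geq0$, and hence $Q\geq0$. The Cauchy--Schwarz inequality for $\langle\cdot,\cdot\rangle_T$ now gives
$$
\|f\|_0^4=|\langle f,Qf\rangle_T|^2\leq\langle f,f\rangle_T\langle Qf,f\rangle_0\leq\|Q\|\,\langle f,f\rangle_T\,\|f\|_0^2,
$$
which is \eqref{lower}. If \eqref{lower} holds with a constant $c>0$, then the choice $f=Qh$ gives $Q\geq cQ^2$, so $c\leq\|Q\|^{-1}$.

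Distinct cells of the same type are disjoint. Hence \eqref{inverseformula} gives $\|P_J^{-1}\|\leq b_J$ by induction on $|J|$, and the estimate of $\|Q\|$ follows.
\end{proof}

\begin{example}
Let $W$ be the free product of $n\geq2$ copies of $\Z_2$, and let $T_s=q\in(-1,1)$. If $A$ is the adjacency operator of the $n$-regular tree, then
$$
Q=\frac{1+(n-1)q^2-qA}{1-q^2}.
$$
The spectrum of $A$ is $[-2\sqrt{n-1},2\sqrt{n-1}]$. So the constant in \eqref{lower} is $(1-q^2)(1+|q|\sqrt{n-1})^{-2}$.
\end{example}

Hecke algebras supply noncommuting braided families for Coxeter groups of every type. Let $S$ be finite, and let $q_s>0$ and $r_s\in\R$ depend only on the conjugacy class of $s$. The Hecke von Neumann algebra $\N_q(W)$ is generated by self-adjoint elements $X_s$ which satisfy the braid relations and have spectrum $\{q_s^{1/2},-q_s^{-1/2}\}$. It has a faithful normal trace $\tau$ for which the $X_w$ are orthonormal; see \cite[Chapter 19]{Da08} and \cite{CKL21}. Let $L(W)$ be the group von Neumann algebra, with unitaries $\lambda_w$ and trace $\tau_W$. Let $r_w$ be the product of the $r_s$ along a reduced expression of $w$.

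\begin{corollary}
The map $\lambda_w\mapsto r_wX_w$ extends to a normal unital completely positive map $L(W)\to\N_q(W)$ if and only if $r_s^2\leq\min(q_s,q_s^{-1})$ for all $s\in S$.
\end{corollary}
\begin{proof}
The condition says that each $r_sX_s$ is a contraction, so it is necessary. If it holds, Theorem \ref{main} gives a unital completely positive map $\Phi\colon C^\ast(W)\to\N_q(W)$ with $\tau\circ\Phi=\tau_W$. Extend $\Phi$ normally to $C^\ast(W)^{\ast\ast}$, and let $z$ be the central support of $\tau_W$. Then $\tau(\Phi(1-z))=0$, so $\Phi(1-z)=0$. Hence $\Phi$ factors through $zC^\ast(W)^{\ast\ast}\cong L(W)$.
\end{proof}

\subsection{Null vectors}
Let $T$ be a braided family and $C$ a finite convex set. Let $\N_C\subset\ell^2(C;H)$ be the closed linear span of the vectors
$$
\delta_u\xi-\delta_{us}T_s\xi,\qquad s\in S,\quad u,us\in C,\quad T_s^2\xi=\xi.
$$

\begin{theorem}\label{kernel}
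We have $\ker P_C=\N_C$. In particular, if no $T_s$ has $1$ or $-1$ as an eigenvalue, then \eqref{form} is positive definite.
\end{theorem}
\begin{proof}
Each of the above vectors is killed by $P_R$ for the cell $R=\{u,us\}$. So $\N_C\subset\ker P_C$ by Proposition \ref{factorization}.

Consider a cell $R$ of type $J$. Formula \eqref{hat} defines a braided family $(\hat T_s)_{s\in J}$ on $\ell^2(R;H)$, and
$$
P_R=\sum_{w\in W_J}\hat T_w,\qquad\Delta_R=\hat T_{w_J},\qquad\N_R=\overline{\sum_{s\in J}\ker(I+\hat T_s)}.
$$
Let $s\in J$, $s'=w_Jsw_J$ and $x=w_Js$. Then $w_J=s'x=xs$, with lengths adding in both products. Hence $\Delta_R\hat T_s=\hat T_{s'}\hat T_x\hat T_s=\hat T_{s'}\Delta_R$, and $\Delta_R$ preserves $\N_R$. Being self-adjoint, it also preserves $\N_R^\perp$.

We prove the theorem by induction on $|C|$, the case $|C|=1$ being trivial. Let $f\in\ker P_C$ be orthogonal to $\N_C$. For a cell $R\subsetneq C$ we have $\iota_R^\ast f\in\N_R^\perp$. By the preceding paragraph and the induction hypothesis,
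$$
\Delta_R\iota_R^\ast f\in\N_R^\perp=\overline{\ran P_R}.
$$
By Proposition \ref{factorization}, the vector $G_{C,R}\Delta_R\iota_R^\ast f$ lies in $\overline{\ran P_C}$ and is thus orthogonal to $f$. If $C$ is not a cell, \eqref{alternating} now gives $\|f\|_0^2=0$.

If $C$ is a cell of type $J$, it gives $\|f\|_0^2=\pm\langle f,\Delta_Cf\rangle_0$, so $\|\Delta_Cf\|_0=\|f\|_0$. Every $s\in J$ ends a reduced expression of $w_J$. Hence $\|\hat T_sf\|_0=\|f\|_0$, that is, $\hat T_s^2f=f$. Then $(I-\hat T_s)f\in\ker(I+\hat T_s)$ is orthogonal to $f$. Since $I-\hat T_s\geq0$, it follows that $\hat T_sf=f$ for all $s\in J$. Therefore $0=P_Cf=|W_J|f$, and $f=0$.
\end{proof}

\begin{remark}
For finite $W$, averaging over left translations shows that the kernel of $\sum_wT_w$ is the closure of $\sum_s\ker(I+T_s)$. For symmetric groups this is the theorem of \cite{JPS01}.
\end{remark}

\subsection{Hyperplane arrangements}
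The argument does not need a group. Let $\mathcal A$ be a finite set of linear hyperplanes in $\R^n$. For chambers $u,v$, let $d(u,v)$ be the number of hyperplanes separating them. Betweenness and convexity are defined from $d$ as before.

\begin{theorem}
Let $C$ be a convex set of chambers of $\mathcal A$. Let $H_u$ be Hilbert spaces and $T(u,v)\colon H_v\to H_u$ contractions, for $u,v\in C$. Suppose that
$$
T(u,u)=I,\qquad T(u,v)^\ast=T(v,u),\qquad T(u,u')=T(u,v)T(v,u')
$$
whenever $v$ lies between $u$ and $u'$. Then the matrix $P_C=(T(u,v))_{u,v\in C}$ is positive. It is invertible if $\|T(u,v)\|<1$ for all adjacent $u,v$.
\end{theorem}
\begin{proof}
For a face $F$ of $\mathcal A$, let the cell $R$ consist of the chambers whose closure contains $F$, and put $\dim R=\codim F$. Cells are convex, and $R$ determines $F$. A chamber of $R$ is determined by its position relative to the hyperplanes containing $F$. Let $g_R(u)\in R$ be on the same side of each of them as $u$, and let $\bar v\in R$ be on the other side of each of them from $v\in R$. Then \eqref{gate} holds.

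Define $G_{C,R}$ and $\Delta_R$ with $T(u,g_R(u))$ and $T(v,\bar v)$ in place of $T_{u^{-1}g_R(u)}$ and $T_{w_J}$. The proofs of Propositions \ref{factorization} and \ref{identity}, of Theorem \ref{inverse} and of Theorem \ref{main} (1)$\Rightarrow$(2) apply verbatim, once we know that the number \eqref{count} equals $\delta_{u,c}$.

The equality $\overline{g_R(u)}=c$ means that $F$ is a face of $c$ and that every hyperplane containing $F$ separates $u$ from $c$. In that case $R$ lies between $u$ and $c$, so $R\subset C$ automatically.

Choose points $x_0\in c$ and $x\in u$, and define the hyperplanes by linear forms $a_i$ with $a_i(x_0)=1$. Let $\Pi$ be the convex hull of the $a_i$. By duality of cones, the faces $F$ of $c$ of codimension $k$ correspond to the faces of $\Pi$ of dimension $k-1$, including the empty face and $\Pi$ itself. The face corresponding to $F$ is the convex hull of the $a_i$ vanishing on $F$. Hence
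$$
n(u,c)=1-\chi(L),
$$
where $L$ is the complex of nonempty faces of $\Pi$ contained in $U=\{a\mid a(x)<0\}$, and $\chi$ is the Euler characteristic.

If $u=c$, then $L$ is empty. Otherwise $\Pi\cap U$ is a nonempty convex set, and it deformation retracts onto $L$. To see this, treat the faces not contained in $U$ in order of decreasing dimension. Each has a relatively interior point $a$ with $a(x)>0$. Radial projection from $a$ pushes the part of the face lying in $U$ to its boundary, within $U$. Thus $\chi(L)=1$ and $n(u,c)=0$.
\end{proof}

\subsection{Complete boundedness without self-adjointness}
For scalars $|z|<1$, the function $z^{\ell(w)}$ is a completely bounded multiplier of a Coxeter group of finite rank; see Januszkiewicz \cite{Ja02}. We prove the operator version. The inclusion--exclusion below is modelled on Mizuta's argument for cube complexes \cite{Mi08}. An additional step is needed because the median of three elements of $W$ need not be an element of $W$.

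Let $S$ be finite. Write $x\preceq y$ if $N(x)\subset N(y)$; this is the weak order. Put $\cov(x)=\{xsx^{-1}\mid s\in D(x)\}$. If $t\in\cov(x)$, then $N(tx)=N(x)\setminus\{t\}$. For a reflection $t$ put $h_t=\{u\mid t\in N(u)\}$. We use two published results.
\begin{enumerate}[\rm(R1)]
\item (Niblo and Reeves \cite{NR03}) There is a bound $\nu$ on the size of a set of pairwise crossing reflections. Here $t$ and $t'$ \emph{cross} if each of $h_t$ and its complement meets each of $h_{t'}$ and its complement.
\item (Reading and Speyer \cite[Theorem 8.1]{RS11}) For $t\in\cov(y)$, the set $\{x\preceq y\mid t\in N(x)\}$ has a unique minimal element $j(y,t)$, and $y$ is the join of the elements $j(y,t)$, $t\in\cov(y)$.
\end{enumerate}
For a finite set $M$ of reflections, let $Y_M$ be the set of $x\in W$ with $\cov(x)\subset M\subset N(x)$. For $x\in Y_M$ put $|x|=\ell(x)-|M|$. The next proof uses the idea of Reading's shards \cite{Re03}.

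\begin{lemma}\label{counting}
For every $M$ and $k\geq0$, at most $(k+1)^{|S|}(4k|S|+1)^{|S|}$ elements $x\in Y_M$ satisfy $|x|\leq k$.
\end{lemma}
\begin{proof}
We first show that any $y\in W$ is determined by $\cov(y)$ together with the sets $N(y)\cap N(t)$, $t\in\cov(y)$. By (R2) it suffices to prove that $j(y,t)=j(y',t)$ whenever
$$
t\in\cov(y)\cap\cov(y'),\qquad N(y)\cap N(t)=N(y')\cap N(t).
$$
Identify $W$ with the chambers of the Tits cone in $\R^S$. The interior of this cone is convex, consists of the points with finite stabilizer, and is cut by the walls in a locally finite way \cite[Appendix D]{Da08}. The chambers $y$ and $y'$ each have a facet on the wall of $t$. Join generic points of these facets by a segment. It runs in the wall of $t$, passes from facet to facet through finitely many faces of codimension $2$, and crosses no wall of $N(t)\setminus\{t\}$.

Each of these faces corresponds to a cell $cW_J$ with $|J|=2$, where we take $c$ to be its shortest element. Then $t=ct_0c^{-1}$ for a reflection $t_0\in W_J$. The element $c$ maps the positive roots of $W_J$ to positive roots. If $t_0\notin J$, then $t_0$ has at least three inversions, so some wall of $N(t)\setminus\{t\}$ contains the face and is crossed by the segment. Hence $t_0\in J$.

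Consequently the chambers in $h_t$ adjacent to the segment on the two sides of the face are $ct_0$ and $cw_J$, in some order. We have $ct_0\preceq cw_J$, and $t$ belongs to both $\cov(ct_0)$ and $\cov(cw_J)$. The uniqueness in (R2) gives $j(ct_0,t)=j(cw_J,t)$. Following the segment, we obtain $j(y,t)=j(y',t)$.

Now fix $x_0\in Y_M$ with $|x_0|\leq k$. For $x\in Y_M$ with $|x|\leq k$ put $y=x_0^{-1}x$, so that $\ell(y)\leq2k$. If $s\in D(y)$, then $t=xsx^{-1}$ lies in $N(x)\triangle N(x_0)$. It cannot lie in $N(x)$, for then $t\in\cov(x)\subset M\subset N(x_0)$. So $t\in N(x_0)\setminus M$. Thus $\cov(y)$ is contained in a fixed set of at most $k$ reflections, and there are at most $(k+1)^{|S|}$ possibilities for it.

Each $t\in\cov(y)$ has length at most $4k$. Given $\cov(y)$, the element $y$ is therefore determined by its position relative to at most $4k|S|$ hyperplanes of $\R^S$. These have at most $(4k|S|+1)^{|S|}$ regions.
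\end{proof}

\begin{theorem}\label{cb}
Let $S$ be finite. There is a constant $a$, depending only on $(W,S)$, with the following property. Let $T_s$ be any operators on $H$ which satisfy \eqref{braid} and $\|T_s\|\leq r$, where $0<r<1$. Then there are a Hilbert space $K$ and operators $A_u,B_u\colon H\to K$ such that
$$
T_{u^{-1}v}=A_u^\ast B_v,\qquad\|A_u\|\,\|B_v\|\leq a(1-r)^{-a},\qquad u,v\in W.
$$
Consequently, if $\rho$ is the right regular representation, then $\rho_w\mapsto\rho_w\otimes T_w$ extends to a normal map on $\rho(W)''$ of completely bounded norm at most $a(1-r)^{-a}$.
\end{theorem}
\begin{proof}
Order the reflections by $t\leq t'$ if $h_{t'}\subset h_t$. Each $N(u)$ is a lower set, and two incomparable elements of $N(u)$ cross. By (R1) and Dilworth's theorem, $N(u)$ is a union of $\nu$ chains. Hence at most $(k+1)^\nu$ lower sets $M\subset N(u)$ satisfy $|N(u)\setminus M|=k$.

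For each lower set $M\subset N(u)$, choose a shortest element $u_M$ with $M\subset N(u_M)\subset N(u)$. Minimality gives $u_M\in Y_M$, and
\begin{equation}\label{split}
d(u,u_M)+|u_M|=|N(u)\setminus M|.
\end{equation}
If $M=N(u)\cap N(v)$, then $N(u_M)\cap N(v_M)=M$, so $d(u_M,v_M)=|u_M|+|v_M|$. By \eqref{split}, the elements $u,u_M,v_M,v$ then lie in this order on a geodesic. Thus
\begin{equation}\label{three}
T_{u^{-1}v}=T_{u^{-1}u_M}\,T_{u_M^{-1}v_M}\,T_{v_M^{-1}v}\qquad\text{for }M=N(u)\cap N(v).
\end{equation}

Put $\theta=\sqrt r$. Define a matrix $\Theta_M$ on $\ell^2(Y_M;H)$ by
$$
\Theta_M(x,y)=
\begin{cases}
\theta^{-|x|-|y|}\,T_{x^{-1}y}&\text{if }N(x)\cap N(y)=M,\\
0&\text{otherwise}.
\end{cases}
$$
Its entries have norm at most $\theta^{|x|}\theta^{|y|}$. By Lemma \ref{counting},
$$
\|\Theta_M\|\leq\sum_{x\in Y_M}r^{|x|}\leq\kappa:=\sum_{k\geq0}(k+1)^{|S|}(4k|S|+1)^{|S|}r^k.
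$$

Let $K=\bigoplus_{(M,E)}\ell^2(Y_M;H)$, where $M$ runs over the finite lower sets and $E$ over the finite sets of minimal elements of the complement of $M$. The $(M,E)$ components of $A_u\xi$ and $B_u\xi$ are defined to be zero unless $M\cup E\subset N(u)$. In that case they are, respectively,
$$
\theta^{|u_M|}\,\delta_{u_M}T_{u^{-1}u_M}^\ast\xi
\qquad\text{and}\qquad
(-1)^{|E|}\,\theta^{|u_M|}\,\Theta_M\bigl(\delta_{u_M}T_{u_M^{-1}u}\xi\bigr).
$$
For given $u$ and $M$ there are at most $2^\nu$ such sets $E$, since they are subsets of one antichain in $N(u)$. By \eqref{split},
$$
\|A_u\|^2\leq\kappa':=2^\nu\sum_{k\geq0}(k+1)^\nu r^k,\qquad\|B_u\|^2\leq\kappa^2\kappa'.
$$
The product $\kappa\kappa'$ is at most $a(1-r)^{-a}$ for a suitable $a$.

In $A_u^\ast B_v$ only lower sets $M\subset N(u)\cap N(v)$ contribute. For fixed $M$, the set $E$ runs over all sets of minimal elements of $(N(u)\cap N(v))\setminus M$, and the term depends on $E$ only through $(-1)^{|E|}$. These terms cancel unless $M=N(u)\cap N(v)$. The remaining term is \eqref{three}.

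Finally, let $A,B\colon\ell^2(W;H)\to\ell^2(W;K)$ be the diagonal operators with entries $A_u$ and $B_u$. Then $A^\ast(\rho_w\otimes I)B=\rho_w\otimes T_w$, so $x\mapsto A^\ast(x\otimes I)B$ is the required extension.
\end{proof}

\begin{center}Open Problems and Remarks\end{center}
\begin{itemize}
\item In the setting of Theorem \ref{bound}, the closure of $Q\F$ in the Fock space carries a subrepresentation of a multiple of the regular representation. It would be interesting to describe the representation on its orthogonal complement, and to decide when that one is irreducible.
\item For scalars, \cite{Ja02} gives more than Theorem \ref{cb}: the function $z^{\ell(w)}$ is a coefficient of a uniformly bounded representation. We have not proved this for operators. We also do not know the best exponent in Theorem \ref{cb}.
\item The inversion formula uses only gates, opposite elements and the value of \eqref{count}. Which graphs have the property that every Hermitian contractive kernel, multiplicative along geodesics, is positive?
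\end{itemize}

\end{document}
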